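\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathcal M}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of the arc-analytic classification\\ of Brieskorn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.-B. Campesato classified real Brieskorn polynomials up to the arc-analytic equivalence and showed that their motivic zeta function is a complete invariant. His proof combines a convolution formula, a triviality theorem for weighted homogeneous families, an earlier theorem on the exponents, and the computation of the virtual Poincar\'e polynomials of the fibers of Brieskorn polynomials.

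We prove the same theorem without appealing to any of these four results. The equivalences are given by an explicit formula. Conversely, we compare two polynomials through their difference, as one does for quadratic forms: the monomials which they share cancel, and the first disagreement of signs leaves a definite form.
\end{abstract}

\tableofcontents

\section{Introduction}
Brieskorn polynomials $\pm x_1^{k_1}\pm\cdots\pm x_d^{k_d}$ are a standard test for invariants of the blow-analytic equivalence of T.-C. Kuo \cite{Kuo85} and of its variants. S. Koike and A. Parusi\'nski \cite{KP03} settled the case $d=2$ with the help of real versions of the Denef--Loeser zeta functions \cite{DL98}. G. Fichou \cite{Fic05} treated the case $d=3$ for the blow-Nash equivalence, replacing the Euler characteristic by the virtual Poincar\'e polynomial $\beta$.

The general case is due to J.-B. Campesato. In \cite{Cam17} he recast the blow-Nash equivalence as the arc-analytic equivalence, attached a zeta function $Z_f(T)$ to each Nash germ $f$, and established a convolution formula, from which he deduced that $Z_f(T)$ determines the exponents of a singular Brieskorn polynomial. In \cite{Cam18} he determined which signs are invariants. He extracts from $Z_f(T)$ the value of $\beta$ on certain fibers of partial sums of $f$, and he computes these values by means of six lemmas and an induction with several cases. The remaining signs are changed by applying Fichou's version of a triviality theorem of T. Fukui and L. P\u aunescu \cite{FP00} to three families. This is the only proof known to us, and it is the one referred to in the recent paper \cite{Jau26}.

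The purpose of this note is to give a simpler one. Rather than computing an invariant of each polynomial, we pair two polynomials $\varphi$ and $\psi$ by measuring the set $\{\varphi(x)=\psi(y)\}$. If $Z_f(T)=Z_g(T)$, then the pairing of a suitable partial sum of $f$ with that of $g$ agrees, up to an explicit factor, with the pairing of either sum with itself (Lemma \ref{lem:key}). A monomial common to $f$ and $g$ contributes $\pm(x^k-y^k)$ to their difference, and such a term can be removed. So, if the signs disagree, the only fiber left to measure is the zero set of a sum of even powers, which is a point. The same lemma yields the exponents, so we prove this part of the theorem too. Finally, an explicit homeomorphism of the plane replaces the triviality theorem.

We quote only the foundations of the theory, which are recalled in Section \ref{sec:recollection}. They do not concern Brieskorn polynomials, and \cite{Cam18} relies on all of them. The closed formulae of \cite[Theorem 4.11]{Cam18} for the fibers are neither used nor recovered.

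Several ideas below are borrowed. The partial sums $f_n$, the treatment of the signs by increasing degree and the change of variables in Lemma \ref{lem:hyp} come from \cite[\S4]{Cam18}. Reading the exponents from sums of integer parts at well chosen integers is the strategy of \cite[\S8]{Cam17}. Discarding the arcs for which one coefficient enters linearly is the cancellation underlying the motivic exponential integrals of \cite{DL99}. Absorbing a unit by a weighted rescaling is a classical device. The pairing imitates the fact, going back to Witt \cite{Wit37}, that two non-degenerate quadratic forms of equal rank are isometric exactly when their difference is hyperbolic.

\section{Recollection}\label{sec:recollection}
\subsection{The equivalence relation}
\begin{defn}[{\cite[Definition 7.5]{Cam17}}]\label{defn:aae}
Let $f,g:(\R^d,0)\to(\R,0)$ be Nash germs. They are \emph{arc-analytically equivalent} if $f=g\circ\Phi$ for a semialgebraic homeomorphism $\Phi$ of $(\R^d,0)$ which sends analytic arcs to analytic arcs and such that $|\det\mathrm d\Phi|$, wherever defined, is bounded below by a positive constant.
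\end{defn}
This is an equivalence relation by \cite[Proposition 7.7]{Cam17}.

\subsection{The motivic zeta function}
By a \emph{constructible set} we mean a boolean combination of algebraic subsets of some $\R^N$. Such sets belong to the class $\AS$ of boolean combinations of semialgebraic arc-symmetric subsets of real projective spaces \cite{Par04}.

\begin{thm}[\cite{MP03,Fic05,MP11}]\label{thm:beta}
The virtual Poincar\'e polynomial $\beta:\AS\to\mathbb Z[u]$ is additive on finite partitions, multiplicative on products, and invariant under bijections whose graph is in $\AS$. It satisfies $\beta(\R^N)=u^N$ for $N\ge0$.
\end{thm}
In particular, $\beta$ is invariant under bijective polynomial maps between constructible sets.

The zeta function has its coefficients in the ring $\M$ of \cite[\S3]{Cam17}. This ring is built from classes $[\varphi:X\to\R^*]$, where the set $X$ carries an action of $\R^*$ for which $\varphi$ is homogeneous of positive degree, all the data being $\AS$. The class $\mathbb L$ of the projection $\R\times\R^*\to\R^*$ is inverted. We need only two properties of $\M$:
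\begin{itemize}[nosep]
\item the product of two classes of the same degree is the class of their fiber product over $\R^*$;
\item there is an additive map $\overline\beta:\M\to\mathbb Z[u,u^{-1}]$ such that $\overline\beta([\varphi:X\to\R^*])=\beta(X)$, namely the forgetful morphism followed by $\beta$.
\end{itemize}

\begin{defn}[{\cite[Definition 4.2]{Cam17}}]
For a Nash germ $f:(\R^d,0)\to(\R,0)$ and $n\ge1$, put
$$V_n(f)=\left\{\gamma(t)=a_1t+\cdots+a_nt^n,\ a_j\in\R^d,\ f(\gamma(t))\equiv0\bmod t^n\right\}.$$
Let $c_f^n:V_n(f)\to\R$ be the coefficient of $t^n$ in $f(\gamma(t))$, and let $\X_n(f)=\{c_f^n\neq0\}$, with the action $(\tau\cdot\gamma)(t)=\gamma(\tau t)$. Writing $[\X_n(f)]$ for $[c^n_f:\X_n(f)\to\R^*]$, the \emph{motivic zeta function} of $f$ is
$$Z_f(T)=\sum_{n\ge1}[\X_n(f)]\,\mathbb L^{-nd}\,T^n\in\M[[T]].$$
\end{defn}

\begin{thm}[{\cite[Theorem 7.11]{Cam17}}]\label{thm:inv}
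Arc-analytically equivalent Nash germs have the same motivic zeta function.
\end{thm}

\section{Statement of the main theorem}
After rescaling and permuting the variables, a singular Brieskorn polynomial $\sum_{i=1}^d\varepsilon_ix_i^{k_i}$ satisfies
$$\varepsilon_i\in\{\pm1\},\qquad 2\le k_1\le\cdots\le k_d,\qquad k_i=k_{i+1}\Rightarrow\varepsilon_i\ge\varepsilon_{i+1}.$$
We then call it \emph{normalized}.

\begin{thm}[{\cite[Theorem 3.3]{Cam18}}]\label{thm:main}
For normalized Brieskorn polynomials
$$f(x)=\sum_{i=1}^d\varepsilon_ix_i^{k_i}\qquad\text{and}\qquad g(x)=\sum_{i=1}^d\eta_ix_i^{l_i},$$
the three conditions below are equivalent.
\begin{enumerate}[nosep,label=(\arabic*)]
\item The germs $f$ and $g$ are arc-analytically equivalent.
\item $Z_f(T)=Z_g(T)$.
\item
\begin{enumerate}[nosep,label=(\roman*)]
\item $k_i=l_i$ for all $i$, and
\item $\varepsilon_j=\eta_j$ whenever $k_j$ is even and no odd exponent $k_i$ divides it.
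\end{enumerate}
\end{enumerate}
\end{thm}

\section{Proof of the main theorem}
As in \cite{Cam18}, the implication (1)$\Rightarrow$(2) is a special case of Theorem \ref{thm:inv}. We prove (3)$\Rightarrow$(1) in Section \ref{sub:explicit} and (2)$\Rightarrow$(3) in Section \ref{sub:core}, leaving two elementary lemmas to Section \ref{sub:lemmas}. Both directions use the factorization
\begin{equation}\label{eq:Q}
a^k-b^k=(a-b)\,Q_k(a,b),\qquad Q_k(a,b)=k\int_0^1\bigl(b+\tau(a-b)\bigr)^{k-1}\,\mathrm d\tau.
\end{equation}

\subsection{An explicit equivalence}\label{sub:explicit}
The following equivalence is known, see \cite{KP03} and \cite[Proposition 4.1]{Cam18}. Here we write it down.

\begin{prop}\label{prop:flip}
Let $p\ge3$ be odd and let $q\ge1$. Then $x^p+y^{pq}$ and $x^p-y^{pq}$ are arc-analytically equivalent.
\end{prop}
\begin{proof}
By \eqref{eq:Q}, the form $Q_p$ is positive definite. Put $z=y^q$ and, for $(x,y)\neq(0,0)$,
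$$\rho=\frac{Q_p(x,-z)}{Q_p(x+2z,z)},\qquad\lambda=\rho^{1/(pq)},\qquad\sigma(x,y)=(\lambda^qx,\lambda y).$$
Put also $\sigma(0,0)=(0,0)$. Being a quotient of two positive definite forms of equal degree in $(x,z)$, the function $\rho$ lies between two positive constants. Moreover $\lambda(\tau^qx,\tau y)=\lambda(x,y)$ for $\tau>0$. Hence $\sigma$ is a semialgebraic homeomorphism of $\R^2$, with inverse $(\lambda^{-q}x,\lambda^{-1}y)$. Outside the origin\footnote{If $\sigma$ is differentiable at the origin, its Jacobian there is $\lambda(0,1)>0$, since $\sigma(x,0)=(x,0)$ and $\sigma(0,y)=(0,\lambda(0,1)y)$.}, Euler's relation gives
$$\det\mathrm d\sigma=\lambda^q\left(\lambda+qx\,\partial_x\lambda+y\,\partial_y\lambda\right)=\lambda^{q+1},$$
which is bounded below by a positive constant. If $\gamma$ is an analytic arc which is not identically zero, then $\rho\circ\gamma$ is meromorphic and lies between two positive constants. So $\rho\circ\gamma$ and $\lambda\circ\gamma$ extend to positive analytic functions, and $\sigma\circ\gamma$ is analytic.

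The map $\Phi(x,y)=(\lambda^q(x+2z),\lambda y)$ is $\sigma$ followed by the polynomial automorphism $(x,y)\mapsto(x+2y^q,y)$, so it is as in Definition \ref{defn:aae}. Finally,
\[(x^p-y^{pq})\circ\Phi=\rho\cdot\bigl((x+2z)^p-z^p\bigr)=(x+z)\,Q_p(x,-z)=x^p+y^{pq}.\qedhere\]
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
We change the signs $\varepsilon_j\neq\eta_j$ one at a time. If $k_j$ is odd, replace $x_j$ by $-x_j$. Otherwise $k_j$ is a multiple of an odd exponent $k_i$. Apply Proposition \ref{prop:flip} in the variables $(\pm x_i,x_j)$ and leave the other variables fixed.
\end{proof}

\subsection{Core of the proof}\label{sub:core}
\begin{notation}
For polynomial functions $\varphi:X\to\R$ and $\psi:Y\to\R$ on constructible sets, put
$$\delta(\varphi)=u\,\beta\bigl(\varphi^{-1}(0)\bigr)-\beta(X)\qquad\text{and}\qquad\langle\varphi,\psi\rangle=\delta\bigl(\varphi(x)-\psi(y)\bigr),$$
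where the difference is defined on $X\times Y$. Clearly $\langle\varphi,\psi\rangle=\langle\psi,\varphi\rangle$.

For $f$ as in Theorem \ref{thm:main} and $n\ge1$, put
$$m_f(n)=\#\{i,\ k_i\mid n\},\qquad S_f(n)=\sum_{i=1}^d\left\lfloor\frac n{k_i}\right\rfloor,\qquad f_n=\sum_{i,\ k_i\mid n}\varepsilon_ix_i^{k_i}:\R^{m_f(n)}\to\R.$$
If $m_f(n)=0$, then $f_n$ is the zero function on a point. We use the same notation for $g$.
\end{notation}

Theorem \ref{thm:beta} gives two rules.
\begin{enumerate}[label=(\Alph*)]
\item The quantity $\delta(\varphi)$ is additive on finite constructible partitions of $X$ and invariant under polynomial bijections. It is multiplied by $u$ when we add a variable on which $\varphi$ does not depend.
\item If $X=Y\times\R$ and $\varphi(y,s)=a(y)s+b(y)$ with $a$ nowhere zero, then $\delta(\varphi)=0$. Indeed, $\varphi^{-1}(0)$ projects bijectively onto $Y$.
\end{enumerate}

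\begin{lemma}\label{lem:key}
If $Z_f(T)=Z_g(T)$, then for every $n\ge1$,
$$u^{-2S_f(n)}\langle f_n,f_n\rangle=u^{-S_f(n)-S_g(n)}\langle f_n,g_n\rangle=u^{-2S_g(n)}\langle g_n,g_n\rangle.$$
\end{lemma}
\begin{proof}
Let $h$ be either $f_n$ or $g_n$. We shall show that
\begin{equation}\label{eq:two}
\langle c_f^n,h\rangle=\langle c_g^n,h\rangle\qquad\text{and}\qquad\langle c_f^n,h\rangle=u^{nd-S_f(n)}\langle f_n,h\rangle.
\end{equation}
The second formula applies to $g$ as well, so $u^{-S_f(n)}\langle f_n,h\rangle=u^{-S_g(n)}\langle g_n,h\rangle$. The two choices of $h$ then give the two equalities of the lemma.

\emph{First formula.} By hypothesis $[\X_j(f)]=[\X_j(g)]$ in $\M$ for all $j$. Since $V_1(f)=\R^d$ and $V_{j+1}(f)=(V_j(f)\setminus\X_j(f))\times\R^d$, an induction shows that $\beta(V_n(f))$ and $\beta(V_n(f)\setminus\X_n(f))$ are unchanged when $f$ is replaced by $g$. As $h$ is weighted homogeneous of degree $n$, its restriction to $\{h\neq0\}$ has a class $[h]\in\M$. Separating the cases $h(y)\neq0$ and $h(y)=0$, we get
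$$\beta\bigl(\{(\gamma,y),\ c_f^n(\gamma)=h(y)\}\bigr)=\overline\beta\bigl([\X_n(f)]\,[h]\bigr)+\beta\bigl(V_n(f)\setminus\X_n(f)\bigr)\,\beta\bigl(h^{-1}(0)\bigr).$$
For fixed $h$, this too is unchanged when $f$ is replaced by $g$.

\emph{Second formula.} Partition $V_n(f)$ according to the orders $\nu_i=\ord\gamma_i\in\{1,\ldots,n,\infty\}$ of the components of $\gamma$. Consider a piece $X$ on which $k_i\nu_i<n$ for some $i$, and fix such an $i$. Let $a\neq0$ be the coefficient of $t^{\nu_i}$ in $\gamma_i$, and put $j=n-(k_i-1)\nu_i$, so that $\nu_i<j\le n$. For $s\in\R$,
$$(\gamma_i+st^j)^{k_i}\equiv\gamma_i^{k_i}+k_ia^{k_i-1}s\,t^n\mod t^{n+1},$$
because the term in $s^r$ has order $n+(r-1)(j-\nu_i)$. Thus the coefficient of $t^j$ in $\gamma_i$ is a free variable on $X$, and $c_f^n$ is affine in this variable with non-zero slope. By (B), the piece $X$ contributes $0$ to $\langle c_f^n,h\rangle$.

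The remaining pieces make up the vector space of all truncated arcs with $\nu_i\ge n/k_i$ for every $i$. On this space, $c_f^n$ is $f_n$ evaluated at the coefficients of $t^{n/k_i}$ in $\gamma_i$, for $k_i\mid n$. The other coordinates are the coefficients of $t^j$ in $\gamma_i$ for $n/k_i<j\le n$ and $1\le i\le d$. There are $nd-S_f(n)$ of them, and (A) completes the proof of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
By Lemma \ref{lem:hyp} below, adding a term $\pm(x^k-y^k)$, with $k$ even and in two new variables, multiplies $\delta$ by $u$. The zero function on a point has $\delta=u-1$. Therefore
\begin{equation}\label{eq:self}
\langle f_n,f_n\rangle=u^{m_f(n)}(u-1)\qquad\text{if no odd exponent of $f$ divides $n$,}
\end{equation}
and likewise for $g$.

\emph{The exponents.} If no odd exponent of $f$ or $g$ divides $n$, the outer terms of Lemma \ref{lem:key} and \eqref{eq:self} give
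\begin{equation}\label{eq:floor}
2S_f(n)-m_f(n)=2S_g(n)-m_g(n).
\end{equation}
By Lemma \ref{lem:arith} below, this implies (i).

\emph{The signs.} Suppose that (ii) fails, and let $n$ be the least exponent $k_j$ at which it does. An exponent dividing $n$ is divisible by no odd exponent, and in particular it is even. By minimality, the non-empty set $J=\{i,\ k_i\mid n,\ \varepsilon_i\neq\eta_i\}$ contains only indices with $k_i=n$. Since $f$ and $g$ are normalized, both $\varepsilon_i$ and $\eta_i=-\varepsilon_i$ are non-increasing on $J$, so they are constant on $J$. Hence
$$f_n(x)-g_n(y)=\sum_{k_i\mid n,\ i\notin J}\varepsilon_i\bigl(x_i^{k_i}-y_i^{k_i}\bigr)\ \pm\ \sum_{i\in J}\bigl(x_i^n+y_i^n\bigr).$$
Put $r=\#J\ge1$. The last sum vanishes only at the origin of $\R^{2r}$, so Lemma \ref{lem:hyp} gives
$$\langle f_n,g_n\rangle=u^{m_f(n)-r}\bigl(u-u^{2r}\bigr).$$
But $S_f=S_g$ by (i), so Lemma \ref{lem:key} and \eqref{eq:self} give $\langle f_n,g_n\rangle=u^{m_f(n)}(u-1)$. The two leading coefficients are opposite, a contradiction.
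\end{proof}

\subsection{Two elementary lemmas}\label{sub:lemmas}
The first lemma is a reformulation of \cite[Lemma 4.5]{Cam18}. Formula \eqref{eq:Q} shortens its proof.

\begin{lemma}\label{lem:hyp}
Let $k\ge2$ be even and let $P$ be a polynomial on $\R^e$, $e\ge0$. Then $\delta\bigl(x^k-y^k+P(z)\bigr)=u\,\delta(P)$.
\end{lemma}
\begin{proof}
For fixed $s$, the polynomial $y\mapsto Q_k(y+s,y)=k\int_0^1(y+\tau s)^{k-1}\,\mathrm d\tau$ is strictly increasing, hence a bijection of $\R$. So $(x,y)\mapsto(s,w)=(x-y,Q_k(x,y))$ is a polynomial bijection of $\R^2$, and it turns our function into $sw+P(z)$. The part $s\neq0$ contributes $0$ by (B), and the part $s=0$ contributes $u\,\delta(P)$ by (A).
\end{proof}

\begin{lemma}\label{lem:arith}
If \eqref{eq:floor} holds for every $n\ge1$ divisible by no odd exponent of $f$ or $g$, then $k_i=l_i$ for all $i$.
\end{lemma}
\begin{proof}
Put $S=S_f-S_g$, $m=m_f-m_g$ and $N=3\prod_ik_il_i$. Then $m(1)=0$, $m(n)=S(n)-S(n-1)$ for $n\ge2$, and $m(n)$ depends only on $\gcd(n,N)$. Call $n\ge1$ \emph{good} if no odd prime factor of $N$ divides it. By hypothesis, $2S(n)=m(n)$ when $n$ is good.

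Given a divisor $k$ of $N$, choose $n\ge2$ by the Chinese remainder theorem so that, for each prime power $p^a$ exactly dividing $N$,
$$n\equiv k\bmod p^a\quad\text{if }p\mid2k,\qquad\qquad n\equiv2\bmod p^a\quad\text{otherwise.}$$
Then $\gcd(n,N)=k$, so $m(n)=m(k)$. Moreover $n$ is $0$ or $2$ modulo each odd prime factor of $N$. Hence $n-1$ and $n+2$ are good, and $n+1$ is either good or a multiple of $3$.

First let $k\ge2$ be a power of $2$. Then $n$ is good and $n-1$ is prime to $N$. So $2S(n-1)=m(1)=0$, whence $m(n)=2S(n)=2m(n)$ and $m(k)=0$. It follows that $m$, and therefore $S$, vanishes at every good integer.

For an arbitrary divisor $k$ of $N$, we now have
$$m(k)+m(n+1)=S(n+2)-m(n+2)-S(n-1)=0.$$
If $3\mid k$, then $n+1$ is good, so $m(k)=0$. As $3\mid N$, this shows that $m$ vanishes at every multiple of $3$. Consequently $m(n+1)=0$, and so $m(k)=0$, whatever the divisor $k$.

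Thus $\#\{i,\ k_i\mid n\}=\#\{i,\ l_i\mid n\}$ for all $n\ge1$. By induction on $n$, each $n$ occurs as often among the $k_i$ as among the $l_i$. Both sequences are non-decreasing, so they coincide.
\end{proof}

\end{document}
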